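\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting linear chord diagrams by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersen, Penner, Reidys and Waterman proved that linear chord diagrams of
genus $g\ge1$ have generating function $P_g(z)(1-4z)^{\frac12-3g}$, where
$P_g$ is an integral polynomial of degree at most $3g-1$ which vanishes to order
exactly $2g$ at $0$ and does not vanish at $\frac14$. We give a short proof from
the definitions. Its tools are the product rule, the derivatives of a
determinant and of an inverse matrix, and the binomial theorem. The main step
obtains the Harer--Zagier formula by differentiating a quotient of two
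determinants twice and comparing Taylor coefficients.
\end{abstract}

\section{Introduction}

A linear chord diagram is a pairing of $2n$ points on a line segment by $n$
chords drawn in the upper half-plane. Thickening the segment and the chords
produces an oriented surface, whose genus is called the genus of the diagram.
Let ${\bf c}_g(n)$ count the diagrams of genus $g$ with $n$ chords, and put
${\bf C}_g(z)=\sum_{n\ge0}{\bf c}_g(n)z^n$. These numbers arise in the study of
moduli spaces of curves \cite{HZ} and of RNA structures \cite{APRW}.

The main theorem of Andersen, Penner, Reidys and Waterman
\cite[Theorem~1]{APRW} says that
\[
{\bf C}_g(z)=P_g(z)\,\frac{\sqrt{1-4z}}{(1-4z)^{3g}}\qquad(g\ge1)
\]
for an integral polynomial $P_g$. It also controls the degree of $P_g$ and its
behavior at $0$ and $1/4$, and it gives the asymptotics of ${\bf c}_g(n)$. The
full statement is Theorem~\ref{T:main} below. Their proof derives the
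Harer--Zagier formula (Lemma~\ref{L:HZ}) from the characters of the symmetric
group, converts it into a differential equation linking consecutive genera, and
analyzes that equation by induction on $g$.

The induction is known to be avoidable. As Li and Reidys \cite{LR} explain, the
theorem can be read off from an expansion of ${\bf C}_g$ that goes back to
\cite{HZ}, namely eq.~\eqref{E:kappa} below, and this expansion follows by a
short summation from a formula for ${\bf c}_g(n)$. The difficulty therefore
lies in the Harer--Zagier formula or an equivalent count. Known proofs use
eigenvalue distributions of Gaussian random matrices \cite{HZ,IZ,DM},
characters \cite{Jackson,Zagier,Pittel}, the semi-infinite wedge
\cite{Lewanski}, Eulerian tours and related bijections
\cite{Lass,GN,Bernardi}, the slicing of vertices of one-face maps
\cite{Chapuy,CFF}, or a recursion for gluings with arbitrarily many polygonal
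boundaries \cite{AS}. The simplest complete route to the theorem that we know
from this literature is the proof of Lass followed by the summation. It needs
the BEST theorem on Eulerian tours, an enumeration of arborescences, and a sum
over the number of colors used.

We replace all of this by two second derivatives of the rational function
\[
F=\frac{\det(u+t-X)}{\det(u-t-X)},
\]
where $X$ is an $N\times N$ matrix and $u,t$ are scalars. The coefficient of $t$
in $F$ generates the traces $\tr X^m$, from which the powers of a Laplacian
$\Delta$ produce chord diagrams. We show that $\Delta$ sends each Taylor
coefficient of $F$ in $t$ to a multiple of the $u$-derivative of the next one.
The count is thus determined by the value of $F$ at $X=0$, and for $u=1$ this
value is the Harer--Zagier function $\bigl(\frac{1+t}{1-t}\bigr)^N$. No
integral, eigenvalue, character or auxiliary family of combinatorial objects
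is involved, and even the count in genus zero is not assumed.

Several ingredients are borrowed, although all are proved here.
Lemma~\ref{L:pair} is the differential form of the usual Wick expansion
\cite{BIZ,HZ}. Lemma~\ref{L:pde} is a pointwise form of the diffusion equation
for averaged ratios of characteristic polynomials, obtained by Guhr \cite{Guhr}
through supersymmetry and by Grela \cite{Grela} through Grassmann integration.
The summation in the proof of Theorem~\ref{T:main} is that of \cite{LR}, written
with power series in place of permutations with odd cycles. Our contribution is
the passage from Lemma~\ref{L:pde} to Lemma~\ref{L:HZ} by the one-step recursion
\eqref{E:step}, which to our knowledge is new.

\section{Background and Notation}

\subsection{Diagrams and permutations}

As in \cite{APRW}, we identify a diagram with $n\ge1$ chords with a fixed-point
free involution $\iota$ of $\{1,\dots,2n\}$. Let $\tau$ be the cycle
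$(1,2,\dots,2n)$. The boundary components of the thickened diagram correspond to
the cycles of $\tau\circ\iota$, and their number $r(\iota)$ determines the genus
by $r(\iota)=n+1-2g$. The empty diagram has $r=1$ and $g=0$. Since $r\ge1$, we
have ${\bf c}_g(n)=0$ for $n<2g$. Set
\[
T_n(N)=\sum_\iota N^{r(\iota)}=\sum_{0\le 2g\le n}{\bf c}_g(n)\,N^{n+1-2g}.
\]
We write $[t^m]f$ for the coefficient of $t^m$ in $f$, and read $1/m!$ as $0$
when $m<0$.

\subsection{Matrix derivatives}

Fix an integer $N\ge1$ and let $X=(x_{ij})$ be an $N\times N$ matrix of
independent variables. A scalar added to a matrix stands for that multiple of
the identity. Put
\[
\partial_{ij}=\frac{\partial}{\partial x_{ij}},\qquad
\Delta=\sum_{i,j=1}^N\partial_{ij}\partial_{ji}.
\]
For an invertible matrix function $M$ and any partial derivative $\partial$, we
have the familiar rules
\begin{equation}\label{E:rules}
\partial\det M=\tr(M^{-1}\partial M)\det M,\qquad
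\partial(M^{-1})=-M^{-1}(\partial M)M^{-1}.
\end{equation}

\section{The generating function in genus $g$}

\begin{lemma}\label{L:pair}
For $n\ge0$, we have $\Delta^n\tr X^{2n}=2^n\,n!\,T_n(N)$.
\end{lemma}

\begin{proof}
For $n=0$ both sides equal $N$. For $n\ge1$,
\[
\tr X^{2n}=\sum_\varphi\ \prod_{p=1}^{2n}x_{\varphi(p),\varphi(\tau(p))},
\]
summed over all maps $\varphi\colon\{1,\dots,2n\}\to\{1,\dots,N\}$. By the
product rule, $\Delta$ acts on a product of entries by deleting an ordered pair
of factors $x_{ij},x_{ji}$ in all possible ways. Hence $\Delta^n$ sends the term
indexed by $\varphi$ to $2^nn!$ times the number of pairings $\iota$ that match
every factor with a transpose of it. This condition on $\iota$ says
$\varphi=\varphi\circ\tau\circ\iota$, and for a given $\iota$ it holds for
exactly $N^{r(\iota)}$ maps $\varphi$.
\end{proof}

\begin{lemma}\label{L:pde}
The function $F=\det(u+t-X)/\det(u-t-X)$ satisfies
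\[
t\,(\Delta F+\partial_u\partial_tF)=\partial_uF .
\]
\end{lemma}

\begin{proof}
Let $A=(u+t-X)^{-1}$ and $B=(u-t-X)^{-1}$. The first rule in \eqref{E:rules}
gives
\begin{equation}\label{E:first}
\partial_{ji}F=(B-A)_{ij}\,F,\qquad
\partial_tF=(\tr A+\tr B)\,F,\qquad
\partial_uF=(\tr A-\tr B)\,F.
\end{equation}
The second gives $\partial_{ij}A_{ij}=A_{ii}A_{jj}$ and $\partial_uA=-A^2$, and
likewise for $B$. Therefore
\begin{align*}
\Delta F&=\bigl[(\tr B)^2-(\tr A)^2+\tr\bigl((B-A)^2\bigr)\bigr]F,\\
\partial_u\partial_tF&=\bigl[(\tr A)^2-(\tr B)^2-\tr(A^2+B^2)\bigr]F.
\end{align*}
The sum is $-2\tr(AB)F$. Since $-2tAB=A(B^{-1}-A^{-1})B=A-B$, multiplying it by
$t$ gives $\partial_uF$.
\end{proof}

\begin{lemma}[Harer--Zagier \cite{HZ}]\label{L:HZ}
For integers $n\ge0$ and $N\ge1$,
\[
T_n(N)=\frac{(2n)!}{2^n\,n!}\,b_n,\qquad\text{where}\qquad
\Bigl(\frac{1+t}{1-t}\Bigr)^N=1+2\sum_{n\ge0}b_nt^{n+1}.
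\]
\end{lemma}

\begin{proof}
The function $F$ is analytic near $(X,u,t)=(0,1,0)$ and equals $1$ at $t=0$.
Write $F=1+2\sum_{n\ge0}f_n(X,u)\,t^{n+1}$. Setting $t=0$ in the formula for
$\partial_tF$ in \eqref{E:first}, and $X=0$ in the definition of $F$, we find
\[
f_0=\tr\bigl((u-X)^{-1}\bigr)=\sum_{m\ge0}u^{-m-1}\tr X^m,\qquad
f_n(0,u)=b_n\,u^{-n-1}.
\]
For $n\ge1$, the coefficient of $t^{n+1}$ in Lemma~\ref{L:pde} reads
$\Delta f_{n-1}+(n+1)\partial_uf_n=\partial_uf_n$, that is,
\begin{equation}\label{E:step}
\Delta f_{n-1}=-n\,\partial_uf_n .
\end{equation}
As $\Delta$ commutes with $\partial_u$, it follows that
$\Delta^nf_0=n!\,(-\partial_u)^nf_n$ for all $n\ge0$. Evaluate this at $X=0$ and
$u=1$. Since $\Delta^n$ lowers the degree in $X$ by $2n$, the left side is
$\Delta^n\tr X^{2n}$, which equals $2^nn!\,T_n(N)$ by Lemma~\ref{L:pair}. The
right side is $n!\,(n+1)\cdots(2n)\,b_n=(2n)!\,b_n$.
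\end{proof}

\begin{theorem}[Andersen--Penner--Reidys--Waterman \cite{APRW}]\label{T:main}
Let $g\ge1$. There is a polynomial $P_g\in\mathbb Z[z]$ such that
\[
{\bf C}_g(z)=P_g(z)\,\frac{\sqrt{1-4z}}{(1-4z)^{3g}}.
\]
It has degree at most $3g-1$, is divisible by $z^{2g}$, and satisfies
$[z^{2g}]P_g\ne0$ and $P_g(1/4)\ne0$. The function ${\bf C}_g$ is algebraic over
$\mathbb C(z)$, its only singularity in $\mathbb C$ is $z=1/4$, and
\[
{\bf c}_g(n)\sim\frac{P_g(1/4)}{\Gamma(3g-1/2)}\;n^{3g-3/2}\,4^n
\qquad(n\to\infty).
\]
\end{theorem}

\begin{proof}
Put $h=t^2/3+t^4/5+t^6/7+\cdots$, so that
\[
\Bigl(\frac{1+t}{1-t}\Bigr)^N=e^{2Nt(1+h)}
=\sum_{r\ge0}\frac{(2Nt)^r}{r!}\,(1+h)^r .
\]
Both sides of Lemma~\ref{L:HZ} are thus polynomials in $N$. They agree at all
positive integers, so their coefficients agree. For $n\ge2g$, the coefficient of
$N^r$ with $r=n+1-2g$ gives
\begin{equation}\label{E:cgn}
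{\bf c}_g(n)=\frac{(2n)!}{4^g\,n!}\,[t^{2g}]\frac{(1+h)^r}{r!}
=\frac{(2n)!}{4^g\,n!}\sum_{j=1}^g\frac{[t^{2g}]h^j}{j!\,(r-j)!},
\end{equation}
because $[t^{2g}]h^j$ is positive for $1\le j\le g$ and zero for all other
$j\ge0$. The two outer expressions also agree for $n<2g$, where both vanish.

Substitute $k=2g-1+j$, so that $r-j=n-k$. Applying $z^k(d/dz)^k$ to the binomial
series $\sum_n\binom{2n}{n}z^n=(1-4z)^{-1/2}$ yields
\[
\sum_{n\ge0}\frac{(2n)!}{n!\,(n-k)!}\,z^n
=\frac{(2k)!}{k!}\,\frac{z^k}{(1-4z)^{k+1/2}},
\]
and so \eqref{E:cgn} sums to
\begin{equation}\label{E:kappa}
{\bf C}_g(z)=\sum_{k=2g}^{3g-1}\frac{\kappa_{g,k}\,z^k}{(1-4z)^{k+1/2}},
\qquad
\kappa_{g,k}=\frac{(2k)!}{4^g\,k!}\;
\frac{[t^{2g}]h^{k+1-2g}}{(k+1-2g)!}>0 .
\end{equation}
This is the required form, with
\[
P_g(z)=\sum_{k=2g}^{3g-1}\kappa_{g,k}\,z^k(1-4z)^{3g-1-k}.
\]
This polynomial has degree at most $3g-1$ and is divisible by $z^{2g}$. Moreover
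$[z^{2g}]P_g=\kappa_{g,2g}$ and $P_g(1/4)=4^{1-3g}\kappa_{g,3g-1}$ are both
positive. Its coefficients are integers because
$P_g(z)={\bf C}_g(z)(1-4z)^{3g}\sum_n\binom{2n}{n}z^n$.

The square of ${\bf C}_g$ is rational, so ${\bf C}_g$ is algebraic. Its only
possible singularity is $1/4$, where it is unbounded since $P_g(1/4)\ne0$.
Finally, by Stirling's formula, the coefficient of $z^n$ in the $k$th term of
\eqref{E:kappa} is
\[
\kappa_{g,k}\,4^{n-k}\,\frac{\Gamma(n+1/2)}{\Gamma(k+1/2)\,(n-k)!}
\sim\frac{4^{-k}\kappa_{g,k}}{\Gamma(k+1/2)}\;n^{k-1/2}\,4^n .
\]
The term $k=3g-1$ dominates and gives the stated asymptotics.
\end{proof}

For example, \eqref{E:kappa} gives $P_1=z^2$ and
\begin{align*}
P_2&=21z^4(1-4z)+105z^5=21z^4(1+z),\\
P_3&=1485z^6(1-4z)^2+18018z^7(1-4z)+50050z^8=11z^6(135+558z+158z^2),
\end{align*}
in agreement with \cite{APRW}. Eq.~\eqref{E:cgn} is a form of the formula of
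Walsh and Lehman \cite{WL}. Its two extreme terms recover the known values of the
two constants in the theorem.

\begin{corollary}
For $g\ge1$,
\[
[z^{2g}]P_g={\bf c}_g(2g)=\frac{(4g)!}{4^g\,(2g+1)!},\qquad
\frac{P_g(1/4)}{\Gamma(3g-1/2)}=\frac{1}{12^g\,g!\,\sqrt\pi}.
\]
\end{corollary}

\begin{proof}
Insert $[t^{2g}]h=1/(2g+1)$ and $[t^{2g}]h^g=3^{-g}$ in \eqref{E:kappa}, and use
$\Gamma(k+1/2)=(2k)!\sqrt\pi/(4^kk!)$ with $k=3g-1$.
\end{proof}

\end{document}
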